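\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Funk}{Funk}
\DeclareMathOperator{\RFunk}{RFunk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Funk duality from a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Faifman's duality theorem in Funk geometry. It states that projective duality preserves the Holmes-Thompson volume and surface area of a convex body, and matches its billiard orbits and boundary geodesics with those of the dual, preserving the lengths of the closed ones.

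We lift each trajectory to the cone over the body, so that its length becomes the logarithm of a dilation factor. The lifted trajectory and its momentum satisfy a self-dual system, and the equality of lengths is the conservation of their pairing. Both statements on volumes reduce to the symmetry of mixed partial derivatives. No symplectic or contact geometry is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Funk metric and polarity}

Let $L\subset\R^n$ be a convex body. Its Funk metric is the Finsler metric on $\inter(L)$ having $L-q$ as the unit ball at $q$. The distance from $q$ to $q'$ is $\log\frac{|qb|}{|q'b|}$, where $b$ is the point at which the ray from $q$ through $q'$ leaves $L$.

For $L\subset\R\PP^n$, this definition requires a choice of affine chart. Faifman \cite{faifman} discovered that much of the resulting geometry does not depend on the choice, and is even unchanged when a nested pair $K\subset\inter(L)$ is replaced by the polar pair $L^\vee\subset\inter(K^\vee)$. The purpose of this note is to give a simple proof of these facts.

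\subsection{Summary of results}

Given a submanifold $X\subset\inter(L)$, we write $\Funk_L(X)$ for $X$ with the induced Finsler metric, and $\vol^F_L(X)$ for its Holmes-Thompson volume in its own dimension. Measuring every curve backwards gives the reverse metric $\RFunk_L(X)$. We prove the first two theorems of \cite{faifman}. The first makes the second meaningful.

\begin{MainTheorem}[Faifman]\label{main:invariance}
Let $L\subset\R^n$ be a convex body, and $X\subset\inter(L)$ a smooth submanifold, possibly with boundary. An invertible projective map under which $L$ stays bounded preserves
\begin{enumerate}
\item the volume $\vol_L^F(X)$;
\item the geodesics of $\Funk_L(X)$, and the lengths of the closed ones;
\item for $\dim X=n$, the billiard orbits of $\Funk_L(X)$, and the lengths of the periodic ones.
\end{enumerate}
\end{MainTheorem}

\begin{MainTheorem}[Faifman]\label{main:duality}
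Let $K,L\subset\R\PP^n$ be $C^2$-smooth and strictly convex bodies, with $K\subset\inter(L)$.
\begin{enumerate}
\item $\vol^F_L(K)=\vol^F_{K^\vee}(L^\vee)$.
\item There is a natural bijection between the billiard orbits of $\Funk_L(K)$ and those of $\RFunk_{K^\vee}(L^\vee)$. It matches periodic orbits with periodic orbits of the same length.
\item $\vol^F_L(\partial K)=\vol^F_{K^\vee}(\partial L^\vee)$.
\item There is a natural bijection between the geodesics of $\Funk_L(\partial K)$ and those of $\RFunk_{K^\vee}(\partial L^\vee)$. It matches closed geodesics with closed geodesics of the same length.
\end{enumerate}
\end{MainTheorem}

Both bijections have the same description: extend each chord, or each tangent ray, forward until it meets $\partial L$, and record the tangent hyperplane of $L$ there.

Here is the idea behind (2) and (4). Regard the bodies as cones in $\R^{n+1}$ and its dual. Given a curve $q(t)$ in an affine chart, with Funk arc length $\sigma(t)$, put $x=e^\sigma q$. Then $\dot x$ lies on the boundary of the cone $L$. Let $\xi$ be the functional supporting $L$ at $\dot x$, scaled so that $\ip{x}{\xi}=1$. The geodesic equation on $\partial K$ turns out to say that $-\dot\xi$ supports $K$ at $x$. Thus $x$ and $\xi$ play the same role, with time reversed. Along a closed geodesic of length $\ell$, the vector $x$ is multiplied by $e^\ell$. So $\xi$ is multiplied by $e^{-\ell}$, and the dual geodesic has length $\ell$ too. For billiards, one replaces derivatives by differences.

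Let us compare with earlier work. In normed spaces, the analogue of (2) is due to Gutkin and Tabachnikov \cite{gutkin_tabachnikov}, and that of (3) goes back to Holmes and Thompson \cite{holmes_thompson}. The analogue of (4) is \'Alvarez Paiva's solution \cite{alvarez} of Sch\"affer's dual girth conjecture. The proof of (2)--(4) in \cite{faifman} adapts the symplectic arguments of \cite{artstein_ostrover} and \cite{alvarez}. It constructs an invariant symplectic form on the space of non-incident point-hyperplane pairs, and uses its uniqueness to identify it with the forms of two cotangent bundles. It then compares actions of generalized characteristics, and embeds two cosphere bundles as a common locus of shadow boundaries. The lift $x=e^\sigma q$ makes all of these steps unnecessary for (2) and (4). We know of no earlier proof of those two parts other than the original one.

Arya and Mount recently found two elementary proofs of (3). One is a computation with oriented area vectors under projective maps \cite[Appendix C]{arya_mount_coverings}. The other combines a vertex decomposition of the area for polytopes with (1) and an approximation \cite[Appendix B]{arya_mount_cauchy}. We obtain (1) and (3) together in one paragraph, by writing the relevant Jacobian as a determinant of mixed derivatives, whose symmetry is visible without evaluating it. For (1), which was already easy, this is essentially the argument of \cite{faifman}. For (3) we add Cauchy's observation that a convex surface covers its shadow twice, which also underlies the normed case \cite{holmes_thompson}.

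Several other ingredients are borrowed. Describing the metric through the order of a cone goes back to Birkhoff \cite{birkhoff}; see \cite{walsh} for the Funk case. Lifting Finsler geodesics to light rays is Fermat's principle, see \cite{cjm, javaloyes_pendas}. With bounded bodies in place of cones, our systems \eqref{eq:billiard} and \eqref{eq:geodesic} are the equations of Minkowski billiards and of their gliding orbits \cite{gutkin_tabachnikov, artstein_ostrover}. The determinant of mixed derivatives of a function of two points is a familiar volume density in optimal transport \cite{kim_mccann}. What we add is that the Funk dynamics is exactly the Minkowski dynamics of the cones, with length recorded by dilation.

The affine inequalities and the regularized volume in the later sections of \cite{faifman} are separate matters, and are not treated here.

\subsection{Plan of the paper}
Section \ref{sec:preliminaries} fixes definitions and lists the standard facts we use. In section \ref{sec:cone} we extend the Funk metric to the cone, prove Theorem \ref{main:invariance} and parts (1) and (3) of Theorem \ref{main:duality}, and introduce the lift. Part (2) is proved in section \ref{sec:billiards}, and part (4) in section \ref{sec:geodesics}.

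\section{Preliminaries}\label{sec:preliminaries}

\subsection{Convex cones}
Put $V=\R^{n+1}$. A non-zero vector $x$ is a \emph{lift} of the point $[x]\in\R\PP^n$. We identify a convex body $C\subset\R\PP^n$ with a closed convex cone over it, which contains no line, and take all lifts in that cone. When speaking of vectors, $\partial C$ is the boundary of the cone \emph{without the origin}. The polar body corresponds to the cone
\[C^\vee=\{\xi\in V^*:\ip{x}{\xi}\geq0\text{ for all }x\in C\}.\]
One has $C^{\vee\vee}=C$, and an interior vector of either cone pairs positively with every non-zero vector of the other. If $K\subset\inter(L)$, we choose the cones to be nested, so that $\ip{x}{\xi}>0$ for all non-zero $x\in K$ and $\xi\in L^\vee$.

As in \cite{faifman}, \emph{smooth and strictly convex} means that the boundary is $C^2$ with positive Gaussian curvature. This property passes from $C$ to $C^\vee$, see \cite[Section 2.5]{schneider}. For such $C$ and $x\in\partial C$, the supporting functionals at $x$ form an open ray
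\[N_C(x)=\{\nu\in\partial C^\vee:\ip{x}{\nu}=0\}.\]
It spans the annihilator of $T_x\partial C$, and its direction is a $C^1$ function of $x$. Clearly $\nu\in N_C(x)$ if and only if $x\in N_{C^\vee}(\nu)$. We use strict convexity in two forms.
\begin{itemize}
\item[(S1)] Every $\nu\in N_C(x)$ is positive on $C\setminus\R x$.
\item[(S2)] If $x(t)\in\partial C$ and $\nu(t)\in N_C(x(t))$ are $C^1$, then $\ip{\dot x}{\dot\nu}<0$ whenever $\dot x\notin\R x$.
\end{itemize}
To see (S2), note that $\ip{x}{\nu}=\ip{\dot x}{\nu}=\ip{x}{\dot\nu}=0$, so the sign is unaffected if $x$ and $\nu$ are multiplied by positive functions. We may then take $x=(q,1)$ and $\nu=(-u,\ip{q}{u})$, with $u$ the outer unit normal at $q$ in an affine chart. Now $-\ip{\dot x}{\dot\nu}=\ip{\dot q}{\dot u}$ is the second fundamental form evaluated on $\dot q$.

\subsection{Finsler geometry}
Each $\eta\in\inter(L^\vee)$ defines an affine chart $\{x:\ip{x}{\eta}=1\}$ in which $L$ is bounded. We denote by $\phi^\eta$ and $d^\eta$ the Funk norm and distance of $L$ in this chart.

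A \emph{geodesic} is an extremal of length, that is, a regular $C^2$ curve whose length is stationary under compactly supported variations. Geodesics are considered up to orientation-preserving $C^1$ reparametrization. A \emph{billiard orbit} in a domain $X$ is a polygonal line in $X$ with vertices $q_j\in\partial X$, $j\in\mathbb Z$, such that $q_j\neq q_{j+1}$, and $q_j$ is a critical point of
\[q\mapsto d^\eta(q_{j-1},q)+d^\eta(q,q_{j+1}),\qquad q\in\partial X.\]
The geodesics and orbits of $\RFunk$ are those of $\Funk$ traversed backwards, with the same lengths.

In local coordinates $s\in\R^k$ on a Finsler manifold, the norm at $s$ is the support function of a convex body $B_s^*\subset\R^k$, the cotangent unit ball. The \emph{Holmes-Thompson volume} is the measure $\omega_k^{-1}|B_s^*|\,ds$, where $\omega_k$ is the volume of the Euclidean unit $k$-ball. We will compute it with the area formula \cite[Section 3.3]{evans_gariepy}: if $f:\R^k\to\R^k$ is Lipschitz and $E$ is measurable, then $\int_E|\det Df|=\int_{\R^k}\#(E\cap f^{-1}(y))\,dy$.

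\section{The Funk metric on the cone}\label{sec:cone}

\subsection{Projective invariance}
For vectors $x,y\in\inter(L)$ and $v\in V$, define
\begin{equation}\label{eq:F}
F(x,v)=\min\{r\in\R:rx+v\in L\}=\max_{\xi\in L^\vee\setminus\{0\}}\frac{-\ip{v}{\xi}}{\ip{x}{\xi}},
\end{equation}
and $D(x,y)=\log F(y,-x)$. The two expressions in \eqref{eq:F} agree since $L=L^{\vee\vee}$. Note that $F(x,v)$ is the only $r$ for which $rx+v\in\partial L\cup\{0\}$.

\begin{Lemma}\label{lem:chart}
Put $h_\eta(x)=\log\ip{x}{\eta}$. If $x(t)$ is any $C^1$ lift of a curve $q(t)$ in $\inter(L)$, then
\[\phi^\eta(q,\dot q)=F(x,\dot x)+\tfrac{d}{dt}h_\eta(x).\]
Similarly, $d^\eta([x],[y])=D(x,y)+h_\eta(y)-h_\eta(x)$ for all $x,y\in\inter(L)$.
\end{Lemma}
\begin{proof}
For $a,b>0$ and $c\in\R$, \eqref{eq:F} gives
\[F(ax,av+cx)=F(x,v)-c/a,\qquad D(ax,by)=D(x,y)+\log a-\log b.\]
So the right hand sides in the lemma do not depend on the lifts, and we may take them in the chart, where $h_\eta=0$.

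Let $\dot x\neq0$ and $r=F(x,\dot x)$. Then $r=\ip{rx+\dot x}{\eta}>0$ and $x+\dot x/r\in\partial L$, so $r$ is the Funk norm of $\dot x$. Next let $x\neq y$ and $r=F(y,-x)$. Then $r-1=\ip{ry-x}{\eta}>0$, and the point $p=\frac{ry-x}{r-1}\in\partial L$ of the chart satisfies $p-x=r(p-y)$. So $\log r$ is the Funk distance from $x$ to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:invariance}]
The Funk metric is affinely invariant, so applying a projective map amounts to replacing $\eta$ by some $\eta'\in\inter(L^\vee)$. The difference $f=h_{\eta'}-h_\eta$ depends only on $[x]$. By Lemma \ref{lem:chart}, the norm changes by $df$, and the length of any path from $q$ to $q'$ changes by $f(q')-f(q)$, as does the distance. Thus the cotangent balls of $X$ are translated, closed paths keep their lengths, and the functionals defining geodesics and reflections change by constants.
\end{proof}

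\subsection{Volume and surface area}
From now on, $K$ and $L$ are as in Theorem \ref{main:duality}. Let $X\subset K$ and $Y\subset L^\vee$ be $k$-dimensional submanifolds of the two projective spaces, locally parametrized by lifts $x(s)$ and $\xi(t)$. Set
\[I(X,Y)=\int_{X\times Y}\left|\det\left(\frac{\partial^2\log\ip{x(s)}{\xi(t)}}{\partial s_i\,\partial t_j}\right)_{i,j=1}^k\right|ds\,dt.\]
Changing the lifts adds to the logarithm a function of $s$ and a function of $t$, while changing the parameters multiplies the determinant by their Jacobians. Hence $I$ is well defined. Since mixed derivatives commute, $I(X,Y)=I(Y,X)$.

\begin{Proposition}\label{prop:volume}
It holds that
\[\vol_L^F(K)=\frac{I(K,L^\vee)}{\omega_n},\qquad \vol_L^F(\partial K)=\frac{I(\partial K,\partial L^\vee)}{2\omega_{n-1}}.\]
\end{Proposition}
\begin{proof}
Let $(X,Y)$ be either of the two pairs. Take $x(s)$ in an affine chart, and fix $s$. The section $S=\{\xi\in L^\vee:\ip{x}{\xi}=1\}$ is an $n$-dimensional convex body representing $L^\vee$. By \eqref{eq:F}, the cotangent ball of $X$ is
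\[B_s^*=\pi(S),\qquad\text{where }\pi(\xi)=\big(-\ip{\partial x/\partial s_i}{\xi}\big)_{i=1}^k.\]
As $x$ and its $k$ partial derivatives are linearly independent, $\pi$ maps the affine hull of $S$ onto $\R^k$. For $k=n$, it therefore maps $S$ bijectively onto $B_s^*$. For $k=n-1$ its fibers are lines, so every interior point of $B_s^*$ has exactly two preimages in $\partial S$. In terms of the parameter $t$ on $Y$, the map is
\[t\mapsto\pi\left(\frac{\xi(t)}{\ip{x(s)}{\xi(t)}}\right)=-\nabla_s\log\ip{x(s)}{\xi(t)},\]
and its Jacobian is the integrand of $I$. By the area formula, the integral over $Y$ is $|B_s^*|$ in the first case and $2|B_s^*|$ in the second. Now integrate over $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:duality}, parts (1) and (3)]
Apply Proposition \ref{prop:volume} to $(K,L)$ and to $(L^\vee,K^\vee)$, and use the symmetry of $I$.
\end{proof}

\begin{Remark}
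With bi-Lipschitz parametrizations, this proof applies to arbitrary convex bodies $K\subset\inter(L)$.
\end{Remark}

\subsection{Null lifts}
A \emph{path} will mean either a regular $C^1$ curve $q(t)$ in $\inter(L)$, or a sequence $q_j\in\inter(L)$ with $q_j\neq q_{j+1}$.

\begin{Definition}
A lift $x(t)$ of a curve is \emph{null} if $\dot x\in\partial L$. Its \emph{momentum} is the functional $\xi(t)\in N_L(\dot x(t))$ with $\ip{x}{\xi}=1$.

A lift $x_j$ of a sequence is \emph{null} if $x_{j+1}-x_j\in\partial L$. Its \emph{momentum} is the functional $\xi_j\in N_L(x_{j+1}-x_j)$ with $\ip{x_j}{\xi_j}=\ip{x_{j+1}}{\xi_j}=1$.
\end{Definition}

By the proof of Lemma \ref{lem:chart}, $[\dot x]$ and $[x_{j+1}-x_j]$ are the points where the tangent ray and the extended chord leave $L$. So $[\xi]$ is the tangent hyperplane described in the introduction.

\begin{Lemma}\label{lem:lift}
Every path has a null lift, unique up to a constant positive factor. If the path is periodic, with length $\ell$ over one period, then shifting by a period multiplies the null lift by $e^\ell$, and its momentum by $e^{-\ell}$.
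\end{Lemma}
\begin{proof}
Place the path $q$ in the chart of $\eta$, and write a general lift as $x=e^\sigma q$, so that $\sigma=h_\eta(x)$. The lift is null exactly when $F(x,\dot x)=0$, respectively $D(x_j,x_{j+1})=0$. By Lemma \ref{lem:chart}, this says that $\sigma$ is the Funk arc length along the path, up to an additive constant. In particular, a period multiplies $x$ by $e^\ell$. It leaves $[\xi]$ unchanged, and $\ip{x}{\xi}=1$ forces the factor $e^{-\ell}$ on $\xi$.
\end{proof}

The momentum gives the first variation of length.

\begin{Lemma}\label{lem:variation}
The function $F$ is $C^2$ on the set $\{v\notin\R x\}$. Along a null lift, the differentials of $F$ at $(x,\dot x)$ and of $D$ at $(x_j,x_{j+1})$ are
\[\delta F=-\ip{\delta\dot x}{\xi},\qquad \delta D=\ip{\delta x_j-\delta x_{j+1}}{\xi_j}.\]
\end{Lemma}
\begin{proof}
On this set $F$ is determined by $Fx+v\in\partial L$. As $x$ is transversal to $\partial L$, the implicit function theorem shows that $F$ is $C^2$. Take $\xi\in N_L(Fx+v)$ with $\ip{x}{\xi}=1$. It annihilates the tangent vector $\delta(Fx+v)$, whence $\delta F=-\ip{F\,\delta x+\delta v}{\xi}$. Apply this at $(x,\dot x)$, where $F=0$, and at $(x_{j+1},-x_j)$, where $F=1$.
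\end{proof}

\section{Duality of billiards}\label{sec:billiards}

Consider the following system for sequences of vectors $x_j\in\partial K$, $\xi_j\in\partial L^\vee$:
\begin{equation}\label{eq:billiard}
x_{j+1}-x_j\in N_{L^\vee}(\xi_j),\qquad \xi_{j-1}-\xi_j\in N_K(x_j).
\end{equation}
By \emph{rescaling} a solution we mean multiplying $x$ and $\xi$ by two positive constants.

\begin{Proposition}\label{prop:billiard}
The map $(x_j,\xi_j)\mapsto([x_j])$ is a bijection from the solutions of \eqref{eq:billiard}, up to rescaling, to the billiard orbits of $\Funk_L(K)$.
\end{Proposition}
\begin{proof}
Every solution obeys the conservation law
\[\ip{x_j}{\xi_j}=\ip{x_{j+1}}{\xi_j}=\ip{x_{j+1}}{\xi_{j+1}},\]
and we rescale so that the common value is $1$. Also $[x_j]\neq[x_{j+1}]$, since no multiple of $x_j$ lies in $\partial L$. The first condition in \eqref{eq:billiard} now says precisely that $(x_j)$ is a null lift with momentum $(\xi_j)$. In view of Lemma \ref{lem:lift}, it remains to show that for a null lift of a path in $\partial K$, the reflection law is equivalent to the second condition.

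By Lemma \ref{lem:chart}, the reflection law holds at $[x_j]$ if and only if $x_j$ is a critical point of $y\mapsto D(x_{j-1},y)+D(y,x_{j+1})$ on the cone $\partial K$. By Lemma \ref{lem:variation}, the differential of this function at $x_j$ is $\xi_j-\xi_{j-1}$. Fixing $\nu\in N_K(x_j)$, the law thus reads
\[\xi_{j-1}-\xi_j=\mu\nu\quad\text{for some }\mu\in\R.\]
We must check that $\mu$ is then positive. Put $u=x_j-x_{j-1}$ and $v=x_{j+1}-x_j$. By (S1) for $K$, we have $\ip{u}{\nu}<0<\ip{v}{\nu}$. Both $u$ and $v$ lie in $L$, which contains no line, so $v\notin\R u$. Hence (S1) for $L$ gives $\mu\ip{v}{\nu}=\ip{v}{\xi_{j-1}}>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:duality}, part (2)]
The substitution
\[(K,L,x_j,\xi_j)\mapsto(L^\vee,K^\vee,\xi_{-j},x_{-j})\]
interchanges the two conditions in \eqref{eq:billiard}. Applying Proposition \ref{prop:billiard} to both pairs of bodies, we see that $([x_j])\leftrightarrow([\xi_{-j}])$ is a bijection between the orbits of $\Funk_L(K)$ and of $\Funk_{K^\vee}(L^\vee)$, and that $(\xi_{-j})$ is a null lift for $K^\vee$.

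Suppose the first orbit has period $m$ and length $\ell$. By Lemma \ref{lem:lift}, $\xi_{-j-m}=e^\ell\xi_{-j}$. So the second orbit has period $m$, and by the same lemma for $K^\vee$, its length is $\ell$. The converse follows by symmetry. Reversing time turns the second orbit into the orbit $([\xi_j])$ of $\RFunk_{K^\vee}(L^\vee)$.
\end{proof}

The following illustration is not needed for Theorem \ref{main:duality}.

\begin{Example}
Let $n=2$, and let $\partial K$, $\partial L$ be conics given by symmetric matrices $A$, $B$ of determinant $1$. Take a solution of \eqref{eq:billiard} with $\ip{x_j}{\xi_j}=1$, and put $p_j=B^{-1}\xi_j$. The vector $x_{j+1}-x_j$ is parallel to $p_j$ and $A$-orthogonal to $x_{j+1}+x_j$, so $\ip{p_j}{Ax_{j+1}}=-\ip{p_j}{Ax_j}$. Dually, $\ip{p_{j+1}}{Ax_{j+1}}=-\ip{p_j}{Ax_{j+1}}$. Thus $J=\ip{p_j}{Ax_j}$ is constant, a version of the Joachimsthal integral.

The $j$-th chord is represented by $w=x_j\times p_j$. The numbers $\ip{A^{-1}w}{w}$ and $\ip{B^{-1}w}{w}$ are the Gram determinants of $x_j,p_j$ for $A$ and $B$, namely $-J^2$ and $-1$. So all the chords belong to the dual conic $A^{-1}-J^2B^{-1}$, which may be degenerate. By symmetry, the chords of the dual orbit are points of the conic $B-J^2A$. This recovers the caustics of \cite{veselov} and \cite[Section 5]{faifman}. The harmonic relation between them found in \cite{faifman} is the identity $B^{-1}(B-J^2A)=(A^{-1}-J^2B^{-1})A$.
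\end{Example}

\section{Duality of geodesics}\label{sec:geodesics}

The continuous version of \eqref{eq:billiard} is the following system for $C^1$ curves $x(t)\in\partial K$, $\xi(t)\in\partial L^\vee$:
\begin{equation}\label{eq:geodesic}
\dot x\in N_{L^\vee}(\xi),\qquad -\dot\xi\in N_K(x).
\end{equation}
It is preserved by rescaling, and by orientation-preserving $C^1$ reparametrization.

\begin{Proposition}\label{prop:geodesic}
The map $(x,\xi)\mapsto[x]$ is a bijection from the solutions of \eqref{eq:geodesic}, up to rescaling and reparametrization, to the geodesics of $\Funk_L(\partial K)$.
\end{Proposition}
\begin{proof}
Every solution has $\ip{\dot x}{\xi}=\ip{x}{\dot\xi}=0$, so $\ip{x}{\xi}$ is conserved, and we rescale it to $1$. Since $\dot x\in\partial L$, we have $\dot x\notin\R x$, and $[x]$ is regular. The direction of $\dot x$ is a $C^1$ function of $\xi$, so $x$ is $C^2$ when parametrized by Euclidean arc length in $V$. The first condition in \eqref{eq:geodesic} says precisely that $x$ is a null lift with momentum $\xi$.

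Conversely, take any regular $C^2$ curve in $\partial K$. Its Funk arc length is $C^2$ by Lemma \ref{lem:variation}, so its null lift $x$ is $C^2$, and the momentum $\xi$ is $C^1$. In view of Lemma \ref{lem:lift}, it remains to show that the curve is a geodesic if and only if the second condition holds.

Let $w(t)\in T_{x(t)}\partial K$ be a compactly supported $C^1$ variation field of the lift. By Lemmas \ref{lem:chart} and \ref{lem:variation}, the first variation of length is
\[-\int\ip{\dot w}{\xi}\,dt=\int\ip{w}{\dot\xi}\,dt.\]
Fixing a $C^1$ field $\nu(t)\in N_K(x(t))$, the geodesic equation thus reads
\[-\dot\xi=\mu\nu\quad\text{for some function }\mu.\]
We must check that $\mu$ is then positive. Differentiating $\ip{\dot x}{\nu}=0$ and using (S2) for $K$, we get $\ip{\ddot x}{\nu}=-\ip{\dot x}{\dot\nu}>0$. In particular $\ddot x\notin\R\dot x$. Hence (S2) for the curve $\dot x$ in $\partial L$ gives $\mu\ip{\ddot x}{\nu}=-\ip{\ddot x}{\dot\xi}>0$.
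\end{proof}

\begin{proof}[Proof of Theorem \ref{main:duality}, part (4)]
The substitution
\[(K,L,x(t),\xi(t))\mapsto(L^\vee,K^\vee,\xi(-t),x(-t))\]
interchanges the two conditions in \eqref{eq:geodesic}. By Proposition \ref{prop:geodesic}, $[x(t)]\leftrightarrow[\xi(-t)]$ is a bijection between the geodesics of $\Funk_L(\partial K)$ and of $\Funk_{K^\vee}(\partial L^\vee)$, and $\xi(-t)$ is a null lift for $K^\vee$.

Suppose the first geodesic is closed, with period $T$ and length $\ell$. By Lemma \ref{lem:lift}, $\xi(-t-T)=e^\ell\xi(-t)$. So the second geodesic is closed, and by the same lemma for $K^\vee$, its length is $\ell$. The converse follows by symmetry. Reversing time turns the second geodesic into the geodesic $[\xi(t)]$ of $\RFunk_{K^\vee}(\partial L^\vee)$.
\end{proof}

\end{document}
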